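\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{The connected extremal number of an arbitrary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the recently proved Erd\H{o}s--S\'os conjecture, an $n$-vertex graph avoiding a $k$-vertex tree has at most $(k-2)n/2$ edges, and this is tight for every tree. For connected host graphs the answer depends on the tree, and Jiang, Liu and Salia asked which parameters govern it. We answer their question by determining the connected extremal number of every $k$-vertex tree up to $o(k)n$. It is governed by the bipartition and the bare paths of the tree, and it is asymptotically attained by a graph whose blocks are complete or complete bipartite. In general the value is the optimum of a problem with boundedly many variables. We solve this problem in closed form unless the tree has a particular kind of vertex of degree three, and we show that one such vertex can change the answer.
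\end{abstract}

\section{Introduction}
The extremal number $\ex(n,F)$ is the largest size of an $n$-vertex graph with no subgraph isomorphic to $F$. Erd\H{o}s and Gallai~\cite{EG} proved that $\ex(n,P_k)\le (k-2)n/2$ for the $k$-vertex path, and Erd\H{o}s and S\'os conjectured the same bound for every $k$-vertex tree. Their conjecture was proved in 2026 by GPT-6 Astra; see the expositions~\cite{RS,Wood}. Disjoint copies of $K_{k-1}$ attain the bound, so the asymptotics of $\ex(n,T)$ do not see the shape of the tree $T$.

The shape matters once the host graph has to be connected. Write $\ex_c(n,T)$ for the largest size of a connected $T$-free graph on $n$ vertices. Kopylov~\cite{Kop} determined this function for paths. Caro, Patk\'os and Tuza~\cite{CPT} began its study for general trees, with constructions based on various parameters and exact results for special trees. Jiang, Liu and Salia~\cite{JLS} showed that $\ex_c(n,T)\ge(1/4-o(1))kn$ for every $k$-vertex tree, and that certain brooms attain this bound. They asked whether some parameters of $T$ determine the asymptotics of $\ex_c(n,T)$, and if so which. They showed that the maximum degree and the bipartition are not enough, and suggested that the longest bare path may play a role.

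We solve this problem for all trees. Let $t$ be the size of the smaller colour class of $T$, so that $K_{t-1,n-t+1}$ is $T$-free. The competing constructions hang cliques and complete bipartite graphs from the leaves of a tree. In Section~\ref{sec:schemes} we define $\beta_M(T)$ as the best ratio of edges to vertices in such a construction with at most $M$ dense parts, subject to three explicit constraints. The constraints involve only the lengths of the bare paths of $T$, the way they meet, and the sizes of the colour classes on their two sides.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and every sufficiently large $M$ there is $k_0$ such that the following holds. If $T$ is a tree on $k\ge k_0$ vertices and $n\ge M^2k$, then
\[
\left|\frac{\ex_c(n,T)}{n}-\max\{t,\beta_M(T)\}\right|\le\eps k .
\]
Moreover, some connected $T$-free graph with $n$ vertices and at least $\ex_c(n,T)-\eps kn$ edges has all its maximal $2$-connected subgraphs complete or complete bipartite.
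\end{theorem}

For a large class of trees the optimum has a closed form. A path in $T$ is \emph{bare} if its interior vertices have degree two, and a \emph{branch vertex} has degree at least three. A maximal bare path is \emph{pendant} if it contains a leaf, and \emph{inner} otherwise. Deleting the edges and interior vertices of an inner path leaves two trees, its \emph{sides}. Let $p$ and $\lambda$ be the greatest lengths of a pendant path and of an inner path. Let $\lambda(a)$ be the greatest length of an inner path both of whose sides have at most $a$ vertices. An empty maximum is $0$. Put
\[
\kappa(T)=\max_{1\le a\le k-p}\ \frac{a^2}{2a+\lambda(a)} .
\]
A \emph{junction} is a vertex of degree exactly three such that each of the three maximal bare paths at it is pendant or has length at least $\sqrt k$. In the next two theorems, $o(k)$ refers to $k\to\infty$ and $n/k\to\infty$, uniformly in $T$.

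\begin{theorem}\label{thm:formula}
Every $k$-vertex tree $T$ satisfies $\ex_c(n,T)\le(\max\{t,\kappa(T)\}+o(k))n$. If $T$ has no junction, then
\[
\ex_c(n,T)=(\max\{t,\kappa(T)\}+o(k))n .
\]
\end{theorem}

For example, if $T$ has no inner path of length $\sqrt k$ or more, then the coefficient of $n$ is $\max\{t,(k-p)/2\}+o(k)$. This includes paths and brooms. For an arbitrary tree whose longest bare path has length $h$, we obtain
\begin{equation}\label{eq:cor}
\max\{t,k/2-h\}-o(k)\le \ex_c(n,T)/n\le\max\{t,k/2-h/6\}+o(k).
\end{equation}
Thus connectivity removes a positive proportion of the edges precisely when $T$ is both unbalanced and has a bare path of linear length.

Junctions are a real exception. Let $Y_{k,\mu}$ be the $k$-vertex tree in which a central vertex is joined to the centres of three equal stars by paths of length $\mu$.

\begin{theorem}\label{thm:tripod}
If $\sqrt k\le\mu\le k/10$, then $\ex_c(n,Y_{k,\mu})=\big(\frac{k^2}{2k+4\mu/3}+o(k)\big)n$.
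\end{theorem}

Here $\kappa=k^2/(2k+\mu)+O(1)$. The construction for Theorem~\ref{thm:tripod} hangs cliques from a binary tree whose edge lengths decrease geometrically.

The main work is the upper bound in Theorem~\ref{thm:main}. The plan of reducing a sparse host graph to small dense pieces is due to Pokrovskiy~\cite{Pok}, whose structure theorem needs trees of bounded degree. We apply his theorem only to paths, inside a random subgraph, and embed the rest of $T$ with the counting inequality behind the Erd\H{o}s--S\'os theorem. We then show that each dense piece can be exchanged for a clique or a complete bipartite graph without creating a copy of $T$.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} contains the constructions and the tools we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:formula} and~\ref{thm:tripod} in Section~\ref{sec:formula}. Section~\ref{sec:remarks} discusses what remains open.

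\section{Preliminaries}\label{sec:prelim}
We write $|G|$ for the order of $G$, and $\vol(X)$ for the sum of the degrees of the vertices in $X$. The \emph{density} of $G$ is $e(G)/|G|$. The notation $x\ll y$ means that $x$ is chosen sufficiently small in terms of $y$. The integer $k$ is large compared with all constants, and we omit rounding where it is irrelevant.

\subsection{The bare paths of a tree}
Let $T_1,T_2$ be the colour classes of $T$, with $|T_1|=t$. If $T$ has at most three leaves, then $t\ge k/2-1$. In that case our theorems follow from the Erd\H{o}s--S\'os theorem and the graph $K_{t-1,n-t+1}$, since $\kappa(T)$ and $\beta_M(T)$ are at most $k/2$. So \emph{we assume that $T$ has at least four leaves}.

Fix a longest pendant path $P$ and a longest inner path $Q$, which is empty if $\lambda=0$. We write $T-P$ for the tree on $k-p$ vertices obtained by deleting all of $P$ except its branch vertex. Paths alternate between the colour classes, so
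\begin{equation}\label{eq:t}
p+\lambda\le 2t+1 .
\end{equation}

\subsection{Constructions}\label{sec:schemes}
\textbf{Schemes.} An \emph{$M$-scheme} is a graph $\Gamma$ on at most $Mk$ vertices built as follows. Start with a tree $R$, the \emph{frame}, with $m+1$ leaves, where $1\le m\le M$. The leaves must lie on disjoint paths whose vertices have degree at most two in $R$: one \emph{tail} with $2k$ vertices, and $m$ \emph{legs} with $\ceil{\sqrt k}$ vertices each. For each leg add a new complete or complete bipartite graph, called a \emph{block}, and join one vertex of the block, its \emph{root}, to the leaf of the leg. To \emph{prune} a block is to delete it together with the part of the frame that leads only to it.

A copy of $T$ in $\Gamma$ is \emph{simple} if at most one branch vertex of $T$ lies in the frame, and this vertex, if there is one, has degree three in $T$. We define
\[
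\beta_M(T)=\max\{e(\Gamma)/|\Gamma| : \Gamma\text{ is an $M$-scheme with no simple copy of }T\}.
\]
The blocks of such a scheme are $T$-free, so $\beta_M(T)\le k/2$. Since each block hangs by a bridge, a simple copy has one of three forms.
\begin{enumerate}[(A)]
\item All of $T$, except possibly part of one pendant path, lies in one block.
\item An inner path runs through the frame, and its two sides lie in two blocks.
\item A junction lies in the frame. Each of its three paths is pendant, or is inner and runs into a block that contains its far side.
\end{enumerate}
Whether a rooted tree fits into a block, root to root, depends only on the sizes of its colour classes and the colour of its root. Hence $\beta_M(T)$ is determined by the following parameters:
\begin{itemize}
\item the sizes of $T_1,T_2$ and, for each colour, the greatest length of a pendant path whose leaf has that colour;
\item for each inner path of length at least $\sqrt k$, its length, the colours of its ends, and the sizes of the colour classes of its two sides;
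\item for each junction, the inner paths and the lengths of the pendant paths that meet there.
\end{itemize}

\noindent\textbf{Star schemes.} The following construction is essentially the graph $\mathsf S_{n,x}$ of~\cite{JLS}.

\begin{lemma}\label{lem:star}
We have $\beta_M(T)\ge(k-p-\lambda)/2-O(k/M)$. If $T$ has no junction, then $\beta_M(T)\ge\kappa(T)-O(k/M)$.
\end{lemma}
\begin{proof}
Let $a<k-p$ and $\sqrt k\le\ell\le k$. Attach to one vertex a tail and $\floor{M/3}$ paths on $\ell$ vertices, each leading to a block $K_a$. This $M$-scheme has density at least $a^2/(2a+2\ell)-O(k/M)$. It has no copy of type (A). It has none of type (B) if $2\ell\ge\lambda(a)$, and none of type (C) if $\ell\ge\lambda$ or $T$ has no junction.

For the first bound take $a=k-p-1$ and $\ell=\max\{\lambda,\sqrt k\}$, and use $a^2/(a+\ell)\ge a-\ell$. For the second take $a$ one less than the maximizer in $\kappa(T)$, and $\ell=\max\{\lambda(a)/2,\sqrt k\}$.
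\end{proof}

\subsection{Other tools}
We use the Erd\H{o}s--S\'os theorem and the stronger inequality from which it is deduced.

\begin{theorem}[GPT-6 Astra, see~\cite{Wood}]\label{thm:ES}
Let $F$ be a rooted tree with $|F|\ge2$ and let $G$ have $n$ vertices. Consider the pairs consisting of an ordering $v_1,\dots,v_n$ of $V(G)$ and an index $i$ with $v_1v_i\in E(G)$. For at most $(|F|-2)n!$ of these pairs, $G[\{v_1,\dots,v_i\}]$ has no copy of $F$ rooted at $v_1$. In particular, if $e(G)>(|F|-2)n/2$, then $G$ contains $F$.
\end{theorem}

Give the vertices of $G$ independent uniform \emph{times} in $[0,1]$. Let $\Theta(u)$ be the least $x$ such that some copy of $F$ rooted at $u$ has all its other vertices of time at most $x$, with $\Theta(u)=1$ if there is no copy. Dividing the bound above by $(n-1)!$ shows that the expected number of ordered edges $uw$, where $w$ has time less than $\Theta(u)$, is at most $|F|n$. By the Dvoretzky--Kiefer--Wolfowitz inequality, the number of such $w$ differs from $d(u)\Theta(u)$ by at most $2\sqrt{d(u)}$ in expectation. Hence
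\begin{equation}\label{eq:times}
\sum_u d(u)\,\E\Theta(u)\le|F|n+2\sum_u\sqrt{d(u)} .
\end{equation}
This also holds trivially when $|F|=1$.

\begin{theorem}[Pokrovskiy~\cite{Pok}]\label{thm:Pok}
Let $\zeta>0$ and let $k$ be large. From any $n$-vertex graph with no path of length $k$ one can delete at most $\zeta kn$ edges so that every component has a vertex cover of size at most $3k$.
\end{theorem}

\begin{theorem}[Klimo\v{s}ov\'a, Piguet and Rozho\v{n}~\cite{KPR}]\label{thm:KPR}
Let $0<r\le1/2$ and $q,\eta>0$, let $N$ be large, and let $k'\ge qN$. An $N$-vertex graph with at least $rN$ vertices of degree at least $(1+\eta)k'$ contains every tree of order at most $k'$ that has a colour class of size at most $rk'$.
\end{theorem}

\begin{lemma}[{Hladk\'y and Piguet~\cite[Lemma 5.3]{HP}}]\label{lem:seeds}
Let $\nu>0$. Every tree $S$ with $|S|\le k$ has a nonempty set of $O(1/\nu)$ vertices, called seeds, whose removal leaves components, called shrubs, of order at most $\nu k$. Each shrub is adjacent to at most two seeds. If there are two, they have the same colour and are at distance at least six.
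\end{lemma}

We use the regularity lemma and the greedy embedding of small trees into regular pairs in their standard forms~\cite{KS}. Finally, we need an elementary fact.

\begin{lemma}\label{lem:greedy}
Let $H$ be bipartite with parts $A,B$, and let $x,y\ge0$ be integers. Suppose that $e(H)>x|A|+y|B|$, or that $x\le|B|$, $y\le|A|$ and $e(H)>x|A|+y|B|-xy$. Then $H$ has a nonempty subgraph with degrees greater than $x$ in $A$ and greater than $y$ in $B$. Consequently, any tree with classes of sizes at most $y$ and at most $x$ embeds greedily, with these classes in $A$ and $B$ respectively.
\end{lemma}
\begin{proof}
Delete vertices of too small degree one at a time and count the deleted edges. Under the second hypothesis, stop when $A$ has shrunk to $y$ vertices or $B$ to $x$ vertices, and bound the remaining edges by the product of the part sizes.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
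Fix $\eps\le1/10$. It is enough to prove the theorem with errors $O(\eps k)$.

\subsection{The lower bound}
For $t\ge2$ the graph $K_{t-1,n-t+1}$ has at least $(t-\eps k)n$ edges, so it remains to realize $\beta_M(T)$. Let $\Gamma$ be an optimal scheme. We first perturb it so that it becomes $T$-free.

A number $\ell$ has at most $\ell/\sqrt k$ divisors that are at least $\sqrt k$, and the lengths of the maximal bare paths of $T$ sum to $k-1$. So some odd $q\in[\sqrt k,3\sqrt k+4]$ divides none of these lengths. Put $\Delta=2Mq$. Prune all blocks of minimum degree at most $2\Delta$, which lowers the density by $O(\Delta)=o(k)$. If no block is left, then $\beta_M(T)=o(k)$ and an $n$-vertex path will do.

Now form $\Gamma'$ in three steps.
\begin{itemize}
\item Replace each frame vertex of degree $j>3$ by a path carrying $j-2$ vertices at consecutive distances $2q$, and share the $j$ edges among these vertices so that each has degree three.
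\item Lengthen every other bare path between two branch vertices of the frame by an even number less than $2q$, so that its length becomes a multiple of $q$.
\item Delete $\Delta$ non-root vertices from each clique, and from each side of each bipartite block.
\end{itemize}
The density again changes by $O(\Delta)$. The new frame $R'$ has maximum degree at most three, and distances between its branch vertices are multiples of $q$. A path of $R'$ whose ends are leaves or branch vertices corresponds to a path of $R$ that is shorter by an even number at most $\Delta$. Edge-disjoint paths correspond to edge-disjoint paths.

\begin{claim}
$\Gamma'$ is $T$-free.
\end{claim}
\begin{poc}
Suppose that it contains $T$. If two branch vertices of $T$ lay in $R'$, so would a whole inner path, and its length would be divisible by $q$. So the copy is simple. It is not inside one block, as the blocks of $\Gamma$ are $T$-free. Let $v$ be the branch vertex of $T$ in $R'$ if there is one, and otherwise a vertex of $T$ at the leaf of a leg.

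Each component of $T-v$ follows a route in $R'$ from $v$ towards a leaf, and possibly enters the block there. Send it along the corresponding route in $R$. The route is shorter by an even number at most $\Delta$, and the surplus path fits into the vertices deleted from the block, or into the tail. This gives a simple copy of $T$ in $\Gamma$, a contradiction.
\end{poc}

Take $\floor{n/|\Gamma'|}$ copies of $\Gamma'$. Join the leaf of each tail to the $k$-th vertex of the next tail, and use the leftover vertices to extend the last tail. A copy of $T$ that contains a vertex outside the tails stays within one copy of $\Gamma'$. A copy inside the tails has at most three leaves. So this connected graph is $T$-free. It has at least $(\beta_M(T)-\eps k)n$ edges, and its maximal $2$-connected subgraphs are of the required kind.

\subsection{Graphs in which small sets expand}
For the upper bound we work with a number $\rho\le k/2$ such that
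\begin{equation}\label{eq:rho}
t\le\rho-\eps k\qquad\text{and}\qquad k-p-\lambda\le2\rho-\eps k .
\end{equation}
By~\eqref{eq:t}, these inequalities imply $\rho\ge k/4$. The \emph{surplus} of a graph $H$ is $\sigma(H)=e(H)-\rho|H|$. Put $\alpha=\eps/10$.

\begin{proposition}\label{prop:sparse}
There is $C=C(\eps)$ with the following property. Let $G$ be a nonempty graph with $\sigma(G)\ge0$ and minimum degree at least $\rho$. If at least $\alpha\vol(X)$ edges leave every set $X$ of at most $Ck$ vertices, then $G$ contains $T$.
\end{proposition}
\begin{proof}
Suppose that $G$ is $T$-free, and let $n=|G|$. By Theorem~\ref{thm:ES}, every subgraph of $G$ has average degree at most $k$. Put $\eta=\eps/100$, $\delta=\eta^3/10$ and $\theta=1-\alpha^2/2$, and choose constants $1/C\ll1/s\ll\zeta\ll\delta$ with $s$ an integer.

Let $\Pi$ be the transition matrix of the simple random walk on $G$. We first bound its return probabilities by a standard truncation argument; compare~\cite{GMT}.

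\begin{claim}\label{cl:trace}
$\tr\Pi^{2s}\le\big(8\theta^{2s-2}+256/(\alpha^4C)\big)n/k$.
\end{claim}
\begin{poc}
Use the inner product $\langle f,g\rangle=\sum_u d(u)f(u)g(u)$. By the local Cheeger inequality~\cite{Chung}, the restriction of $\Pi$ to any set of at most $Ck$ vertices has norm at most $\theta$. Let $\tau=8/(Ck^2)$. For $f\ge0$ with $\langle f,1\rangle\le1$, write $f=f^++f^-$, where $f^-=\min\{f,\tau\}$. Then $\|f^-\|\le\sqrt\tau$, and $f^+$ is supported on at most $Ck/2$ vertices. For $g=\Pi f^+$ we have
\[
\|g\|^2=\langle\Pi f^+,g^+\rangle+\langle g,g^-\rangle\le\theta\|f\|\|g\|+\sqrt\tau\|g\|.
\]
Hence $\|\Pi f\|\le\theta\|f\|+2\sqrt\tau$.

For a fixed vertex $v$ put $f_j(u)=\Pi^j(v,u)/d(u)$. Then $f_{j+1}=\Pi f_j$, so $\|f_s\|\le\theta^{s-1}\|f_1\|+4\sqrt\tau/\alpha^2$. Also $\Pi^{2j}(v,v)=d(v)\|f_j\|^2$ and $\Pi^2(v,v)\le4/k$. Squaring and summing over $v$ gives the claim.
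\end{poc}

Call a pair of disjoint sets $V_1,V_2$ \emph{rich} if the following holds. Whenever $Y_1\subseteq V_1$ and $Y_2\subseteq V_2$ satisfy $e(Y_1,Y_2)\ge\delta kn$, and $\ell\le k$ is odd, the bipartite graph $G[V_1,V_2]$ has a path of length $\ell$ from $Y_1$ to $Y_2$.

\begin{claim}\label{cl:rich}
Independently put each vertex in $V_1$ with probability $\eta$, in $V_2$ with probability $\eta$, and in neither otherwise. Then $(V_1,V_2)$ is rich with probability at least $1-2\delta$.
\end{claim}
\begin{poc}
Let $G_0=G[V_1,V_2]$. Let $\Lambda$ be the $V_1\times V_2$ matrix with entry $1/(\eta\sqrt{d(u)d(v)})$ for each edge $uv$ and zeros elsewhere. Let $W=\{v:d(v)>k/\zeta\}$, so $|W|\le\zeta n$. With probability at least $1-2\delta$ we have:
\begin{enumerate}[(R1)]
\item $\tr(\Lambda\Lambda^{\mathsf T})^s\le\delta^{-1}\big(8\theta^{2s-2}+256/(\alpha^4C)+o(1)\big)n/k$;
\item $\sum_{v\in V(G_0)}|d_{G_0}(v)-\eta d(v)|\le\zeta kn$;
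\item all but $4\zeta n/\eps$ vertices of $G_0$ have at least $\eta\eps k/4$ neighbours in $G_0$ outside $W$.
\end{enumerate}
For (R1), expand the trace as a sum over closed walks. Walks with $2s$ distinct vertices contribute at most $\tr\Pi^{2s}$ in expectation. A walk with a repeated vertex splits into two closed walks at that vertex, and $\Pi^j(v,v)\le4/k$ for $j\ge1$. So these walks contribute $O(n/k^2)$. Now use Claim~\ref{cl:trace} and Markov's inequality. The sum in (R2) has expectation at most $n\sqrt k$.

For (R3), let $B$ be the set of vertices outside $W$ with at least $t+\eps k/2$ neighbours in $W$. Lemma~\ref{lem:greedy} gives $e(W,B)\le k|W|+t|B|$, so $|B|\le2\zeta n/\eps$. By~\eqref{eq:rho}, a vertex outside $W\cup B$ has at least $\eps k/2$ neighbours outside $W$. Chernoff's and Markov's inequalities now give (R3) with probability $1-o(1)$.

Assume (R1)--(R3), and suppose that $Y_1,Y_2,\ell$ violate richness. Deleting vertices of small degree, we find $Z_0\subseteq Y_1\cup Y_2$ such that $G_0[Z_0]$ has minimum degree at least $\delta k/2$ and at least $\delta kn/2$ edges. Let $J=\ceil{1/\zeta}$. Short paths can be found greedily in $Z_0$, so $\ell>4J$.

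Obtain $Z_{j+1}$ from $Z_j$ by adding all vertices of $G_0$ with at least $\zeta k$ neighbours in $Z_j$, counted in $G_0$. For some $j<J$, at most $\zeta kn$ edges join $Z_j$ to $Z_{j+1}\setminus Z_j$. So at most $2\zeta kn$ edges of $G_0$ leave $Z=Z_j$. Greedily, each $v\in Z$ starts $\floor{\zeta k/(4J)}$ paths of length $2J$ in $G_0[Z]$ that end in $Z_0$ and share only $v$.

Put each vertex of $Z$ into a set $U$ with probability $\zeta$. Call $v$ \emph{anchored} if at least $2J+1$ of its paths lie in $U\cup\{v\}$; this has probability $1-o(1)$. So we can fix $U$ such that the set $Z'$ of anchored vertices outside $U$ satisfies $\vol(Z\setminus Z')\le2\zeta kn$. The graph $G_0[Z']$ has no path of length $k$. Otherwise we could extend a subpath of length $\ell-4J$ at both ends, by disjoint paths through $U$, to a $Y_1$--$Y_2$ path of length $\ell$.

By Theorem~\ref{thm:Pok}, $G_0[Z']$ has a spanning subgraph $G_1$ whose components have covers of size at most $3k$, and which misses at most $5\zeta kn$ of the edges of $G_0$ that meet $Z$. Hence
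\begin{equation}\label{eq:G1}
e(G_1)\ge\delta kn/3\qquad\text{and}\qquad\sum_{v\in Z'}|d_{G_1}(v)-\eta d(v)|\le11\zeta kn .
\end{equation}
Call a component \emph{large} if it has more than $k/\zeta^2$ vertices. The covers of the large components have at most $3\zeta^2n$ vertices in total, and those outside $W$ meet at most $3\zeta kn$ edges. Consider a vertex of a large component that is outside the cover and satisfies the bound in (R3). It sends at least $\eta\eps k/4$ edges of $G_0$ either to such cover vertices or along edges missing from $G_1$. Therefore the large components have $O(\zeta n/(\eta\eps))$ vertices, and at most $\delta kn/12$ edges.

By~\eqref{eq:G1}, the components $H$ with $\eta\vol(H)>2(1+\sqrt\zeta)e(H)$ have at most $6\sqrt\zeta kn$ edges in total. Here volumes are taken in $G$. So at least $\delta kn/8$ edges lie in components that are neither large nor of this kind, and there are at least $\delta\zeta^2n/(8k)$ such components with an edge. For each of them, keep only the entries of $\Lambda$ that correspond to its edges. Testing with the vector $(\sqrt{d(v)})_v$ on both sides shows that this matrix has norm at least $2e(H)/(\eta\vol(H))\ge1-\sqrt\zeta$. All entries of $\Lambda$ are nonnegative, so
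\[
\tr(\Lambda\Lambda^{\mathsf T})^s\ge\frac{\delta\zeta^2}{8}(1-\sqrt\zeta)^{2s}\,\frac nk .
\]
Since $1-\sqrt\zeta>\theta$, this contradicts (R1) by the choice of $s$ and $C$.
\end{poc}

We can now embed $T$. Choose a bare path in $T-P$ of odd length $\ell\ge\lambda-1$, namely a subpath of $Q$ or, if $\lambda=0$, any edge. Deleting its edges and interior vertices from $T-P$ leaves trees $F_1,F_2$, which we root at its ends. By~\eqref{eq:rho}, $|F_1|+|F_2|\le2\rho-\eps k+2$.

Give each vertex of $G$ independently one of the labels $1,2,3,4$, each with probability $\eta$, or no label. Let $V_i$ be the set with label $i$. Call $u\notin V_3\cup V_4$ \emph{good} if some neighbour of $u$ starts a path on $p$ vertices in $G[V_3,V_4]$. Let $G'$ be induced by the good vertices.

Let $Y$ be the set of vertices of $V_3$ that start no such path. If $(V_3,V_4)$ is rich, then $e(Y,V_4)<\delta kn$. A vertex outside $V_3\cup V_4$ that is not good has all its $V_3$-neighbours in $Y$. Up to errors of expectation $o(kn)$, estimated as in (R2), we get $\vol(Y)\le\delta kn/\eta$, and these vertices have volume at most $\delta kn/\eta^2$. Hence
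\[
\E\,e(G')\ge e(G)-\big(2\eta+2\delta+\delta/\eta^2+o(1)\big)kn\ge(\rho-3\eta k)n .
\]

Give the unlabelled vertices independent uniform times in $[0,1]$. For $u\in V(G')$, let $\Theta_1(u)$ be the least $x$ such that $G'$ has a copy of $F_1$ rooted at $u$ whose other vertices are unlabelled and have time at most $x$. Define $\Theta_2(u)$ in the same way for $F_2$ and times at least $1-x$. Use the value $1$ if there is no copy.

Condition on $V_3$ and $V_4$, which determine $G'$. Each vertex of $G'$ then has each of the labels $1,2$ with probability $\eta'=\eta/(1-2\eta)$. We may view the unlabelled vertices as those arriving in the first $1-2\eta'\ge1-3\eta$ units of time. Thus~\eqref{eq:times} gives
\[
\sum_u d_{G'}(u)\,\E\Theta_i(u)\le|F_i|n/(1-3\eta)+o(kn)\qquad(i=1,2).
\]
Let $D$ be the sum of $1-\Theta_1(u)-\Theta_2(v)$ over the edges $uv$ of $G'$ with $u\in V_1$ and $v\in V_2$. The label of $u$ is independent of $\Theta_i(u)$ and of the labels of its neighbours. The number of neighbours of $u$ in $G'$ with a given label differs from $\eta'd_{G'}(u)$ by at most $\sqrt{d(u)}$ in expectation. Averaging also over $V_3$ and $V_4$, we obtain
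\[
\E D\ge\eta'^2\left(2\E\,e(G')-\frac{(|F_1|+|F_2|)n}{1-3\eta}\right)-o(kn)\ge\frac{\eta^2\eps kn}{2}.
\]
As $D\le kn$ always, Claim~\ref{cl:rich} gives an outcome in which $(V_1,V_2)$ is rich and $D\ge\delta kn$.

For uniform $x\in(0,1)$, the probability that $\Theta_1(u)<x<1-\Theta_2(v)$ is at least $1-\Theta_1(u)-\Theta_2(v)$. So for some $x$ there are at least $\delta kn$ edges between
\[
Y_1=\{u\in V_1\cap V(G'):\Theta_1(u)<x\}\quad\text{and}\quad Y_2=\{v\in V_2\cap V(G'):\Theta_2(v)<1-x\}.
\]
Take a $Y_1$--$Y_2$ path of length $\ell$ in $G[V_1,V_2]$. Attach $F_1$ to one end using times before $x$, and $F_2$ to the other using times after $x$. The branch vertex of $P$ is mapped to a good vertex, so we can attach $P$ inside $V_3\cup V_4$. This is a copy of $T$.
\end{proof}

\subsection{Small dense graphs}
We begin with two embedding lemmas. In both, $\gamma\in(0,1/2)$ and $C$ are constants, $H$ is a nonempty graph with at most $Ck$ vertices, and $S$ is a tree with at most $k$ vertices and classes $S_1,S_2$ of sizes $s_1\le s_2$.

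\begin{lemma}\label{lem:bip}
Let $H$ be bipartite with parts $A,B$. If every vertex of $B$ has degree at least $s_1+\gamma k$ and $e(H)\ge(s_2+\gamma k)|A|$, then $H$ contains $S$.
\end{lemma}
\begin{proof}
Let $\xi\ll d\ll\gamma,1/C$. Take a $\xi$-regular partition refining $\{A,B\}$, with $r$ clusters of size $c$, and keep only the regular pairs of density at least $d$. Clusters in $A$ are denoted by $U$, and clusters in $B$ by $V$. Give a kept pair the weight $d(U,V)c$, where $d(U,V)$ is its density. Write $\deg$ for weighted degrees.

Discard the clusters $V$ with $\deg V<D:=s_1+\gamma k/2$, and then all isolated clusters. Each discarded $V$ had already lost at least $\gamma kc/2$ edges, so in total we lose $O(d|H|^2/\gamma)$ edges. Since $|A|\ge\gamma k$, the average of $\deg U$ is still at least $s_2+\gamma k/2$. Let $\pi$ be the transition matrix of the weighted random walk on the clusters, and put $h(V)=\sum_U\pi(V,U)/\deg U$.

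Apply Lemma~\ref{lem:seeds} with $\nu\ll\xi/r$. A shrub is of the first or second kind according as its seeds lie in $S_1$ or $S_2$. Let $x_i$ and $y_i$ count the vertices of $S_i$ in shrubs of the first and second kind, respectively.

Choose a pair $U_0V_0$ with probability proportional to its weight. By stationarity, $1/\deg U_0$ and $h(V_0)$ both have expectation at most $1/(s_2+\gamma k/2)$. So $x_2/\deg U_0+y_2h(V_0)$ has expectation at most $1-\gamma/3$. Also $\deg U_0<\gamma^2k/20$ with probability at most $\gamma/10$. By Markov's inequality we can fix a pair with
\[
x_2/\deg U_0+y_2h(V_0)\le1-\gamma/6\qquad\text{and}\qquad\deg U_0\ge\gamma^2k/20 .
\]
Note also that $(x_1+y_1)/D\le1-\gamma/3$. Hence we can choose disjoint parts $V',V''$ of each $V$, and $U',U''$ of each $U$, whose sizes exceed
\[
\frac{x_2c}{\deg U_0},\qquad y_2h(V_0)c,\qquad\frac{y_1c}{D},\qquad\frac{x_1c}{D},
\]
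respectively, by $\gamma c/12$.

Embed the seeds of $S_1$ in $U_0$ and those of $S_2$ in $V_0$. We can do this so that each seed is typical to all but $\sqrt\xi r$ of the singly primed parts on the other side. Assign each shrub of the first kind independently to a pair $(V',U'')$, by taking two steps of the random walk from $U_0$. Assign each shrub of the second kind to a pair $(U',V'')$, by taking two steps from $V_0$. In both cases condition on the seeds of the shrub being typical to the first part. This increases probabilities by a factor of at most $1+O(\sqrt\xi C/\gamma^2)$.

The $S_1$-vertices of a shrub will go to its part in $A$, and the others to its part in $B$. Ignoring the conditioning, the expected numbers of vertices assigned to $V',V'',U',U''$ are at most
\[
d(U_0,V)\frac{x_2c}{\deg U_0},\qquad y_2h(V_0)c,\qquad d(U,V_0)\frac{y_1c}{D},\qquad\frac{x_1c}{D}.
\]
The variances are at most $\nu k^2$, so in some outcome all these numbers are within $\xi c$ of their true expectations.

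Now embed the shrubs one at a time. At every stage, each part has at least $\gamma c/20$ unused vertices. Each seed of the current shrub has at least $d\gamma c/20$ unused neighbours in the first part assigned to that shrub. As $\nu k\le\xi c$, the usual greedy procedure embeds the shrub in its regular pair, with its one or two attachment vertices in these neighbourhoods.
\end{proof}

\begin{lemma}\label{lem:low}
Let $b$ be a constant. Suppose that $H$ has minimum degree at least $s_1+4\gamma k$, and that the vertices of degree less than $|S|+4\gamma k$ span no path on $b$ vertices. Then $H$ contains $S$.
\end{lemma}
\begin{proof}
Put $x_i=s_i+\gamma k$ and $r_0=x_1/(x_1+x_2)$, so $\gamma/2\le r_0\le1/2$. Let $A$ be the set of vertices of degree at least $|S|+4\gamma k$, and let $I=V(H)\setminus A$.

Suppose that $|A|\ge r_0|H|$. Choose $r\in[(1-\gamma/4)r_0,r_0]$ from a finite set depending only on $\gamma$, and put $k'=\ceil{x_1/r}$. Then $x_1+x_2\le k'\le x_1+x_2+\gamma k$. So Theorem~\ref{thm:KPR} applies with $q=\gamma/C$ and $\eta=\gamma/3$.

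Otherwise $x_1|I|>x_2|A|$, and $|I|\ge2\gamma k$. By the Erd\H{o}s--Gallai theorem, $I$ spans at most $b|I|$ edges. So the set $B$ of vertices of $I$ with at least $x_1+2\gamma k$ neighbours in $A$ has size $|I|-O(1)$. Thus $e(A,B)\ge x_1|I|\ge x_2|A|$, and Lemma~\ref{lem:bip} applies.
\end{proof}

The next proposition exchanges a small graph for blocks. If $K$ is a block with root $w$, let $K^+$ be obtained by adding a path of length $\ceil{\sqrt k}+1$ from $w$ to a new vertex $z^*$.

\begin{proposition}\label{prop:dense}
Assume~\eqref{eq:rho}. For every $C\ge1$ there is $L=L(\eps,C)$ such that the following holds. If $X$ is a set of at most $Ck$ vertices of a graph $G$, then there are disjoint sets $X_i\subseteq X$, and complete or complete bipartite graphs $K_i$, with these properties.
\begin{enumerate}[(i)]
\item $\sum_i\sigma(K_i)\ge\sigma(G[X])-\eps k^2/20$.
\item $|X_i|\ge\max\{k/2,|K_i|\}$, the graph $G[X_i]$ has diameter at most $L+1$, and every vertex of $K_i$ starts a path on $p$ vertices in $K_i$.
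\item For every $z\in X_i$ we can choose the root of $K_i$ so that the following holds. Let $Z\subseteq X_i\setminus\{z\}$ with $|Z|\le\sqrt k$. If a subtree of $T$ is embedded in $K_i^+$, then it can be embedded in $G[X_i]-Z$, with the vertex at $z^*$, if any, mapped to $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $\sigma(G[X])>0$, so $|X|>k/2$. Let $\xi\ll d\ll\gamma\ll\eps,1/C$. Take a $\xi$-regular partition of $G[X]$ with $r$ clusters of size $c$, and keep only the edges in regular pairs of density at least $d$. Let $L$ be large in terms of $\xi$ and the upper bound on $r$, and put $b=4L^2$.

Set aside a \emph{reservoir} of $dc$ vertices in each cluster. For each non-isolated cluster $V$ of the reduced graph fix a neighbour $V^+$. Discard the at most $\xi c$ vertices of $V$ with fewer than $d^2c/2$ neighbours in the reservoir of $V^+$. The remaining vertices of each nontrivial component of the reduced graph form a set $X_i$. These sets have the following linking property.
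\begin{quote}
Let $x,y\in X_i$ be distinct and let $L\le j\le k/L$. If the component is bipartite, assume that $j$ has the parity dictated by the sides of $x$ and $y$. Then there is an $x$--$y$ path of length $j$ whose interior lies in the reservoirs and avoids any prescribed $k/L$ vertices.
\end{quote}
Indeed, if $x\in V$ and $y\in W$, the reduced graph has a walk of length $j-2$ from $V^+$ to $W^+$. Since $2k/L\le\xi c$, we can follow this walk through typical reservoir vertices. We call such a path a \emph{link}. Links give the bound on the diameter.

Take the kept edges on the non-reservoir vertices of $X_i$, and repeatedly delete vertices of degree at most $\rho$. Call the result $H_i$. Such deletions do not decrease the surplus, so $\sum_i\sigma(H_i)\ge\sigma(G[X])-\gamma k^2$. A graph of positive surplus has more than $2\rho\ge k/2$ vertices, so at most $2C$ of the $H_i$ have positive surplus. Keep only the indices with $\sigma(H_i)>\gamma k^2$. We will define $K_i$ with $\sigma(K_i)\ge\sigma(H_i)-7C\gamma k^2$, which gives (i). Fix $i$ and write $H=H_i$ and $K=K_i$.

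Let $S$ be a subtree of $T$. Its intersections with $P$ and $Q$ are bare paths. A \emph{step} contracts $b$ edges on one of these two paths, provided that at least one edge of it remains. Let $S^j$ be the tree after $j$ steps, or after as many steps as are possible. A step removes $b/2$ vertices of each colour. By~\eqref{eq:rho}, when no step is possible the tree has at most $k-p-\lambda+2b\le2\rho-\eps k/2$ vertices.

\begin{claim}\label{cl:splice}
Let $Z'=Z\cup\{z\}$. If $H-Z'$ contains vertex-disjoint copies of $S^j$ and of $j$ paths on $b$ vertices, then $G[X_i]-Z'$ contains $S$. This copy uses at most $k/(2L)$ reservoir vertices, and in the bipartite case each colour class stays on its side.
\end{claim}
\begin{poc}
On each shortened path we must replace one edge $xy$ by a path of length $1+j'b$, where $j'$ is the number of steps taken there. Start at $x$. While more than $b+2L+1$ edges are still needed, take a link of length $L$ or $L+1$ to an unused $b$-vertex path, and traverse that path. Then finish with a link to $y$. This uses at most $j'$ of the paths. In the bipartite case the last link has the correct parity, because $1+j'b$ is odd. The links use at most $(L+1)k/b+O(1)$ vertices in total.
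\end{poc}

For (iii), it suffices to embed the part $S$ of the subtree that lies in $K$ into $G[X_i]-Z'$, using at most $k/(2L)$ reservoir vertices and respecting sides in the bipartite case. One more link, of length $\ceil{\sqrt k}+1$ and ending at $z$, then supplies the added path. In the bipartite case we choose the side of the root so that this link has the correct parity. If $S$ is empty, we link $z$ to any suitable vertex.

\smallskip
\noindent\textbf{Case 1.} The component of the reduced graph is not bipartite.

Put $f(x)=x^2/2-\rho x$, and define $a>2\rho$ by $f(a)=\sigma(H)-\gamma k^2$. Then $a\le|H|$. Let $K$ be the clique on $\floor{a-5\gamma k}$ vertices. Its surplus is as required, and it has more than $p$ vertices by~\eqref{eq:t} and~\eqref{eq:rho}.

Let $|S|\le|K|$ and put $a_j=a-jb$. We remove $b$-vertex paths from $H-Z'$ one at a time. We maintain that after $j$ removals $a_j\ge2\rho$, and the remaining graph $H^j$ satisfies $\sigma(H^j)>f(a_j)\ge0$. This holds for $j=0$. At every stage we delete vertices of degree at most $\rho$, so $H^j$ has minimum degree greater than $\rho$. Note that $|S^j|\le a_j-5\gamma k$, whether or not all $j$ steps were possible.

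If $a_j<2\rho+b$, then $H^j$ contains $S^j$ by Theorem~\ref{thm:ES}. Otherwise consider the vertices of degree less than $a_j-b$ in $H^j$. If they span no path on $b$ vertices, then $H^j$ contains $S^j$ by Lemma~\ref{lem:low}. If they do span one, remove it. The surplus falls by at most
\[
b(a_j-b-\rho)\le f(a_j)-f(a_{j+1}),
\]
so the process continues. It ends with a copy of some $S^j$, and Claim~\ref{cl:splice} applies.

\smallskip
\noindent\textbf{Case 2.} The component of the reduced graph is bipartite.

Let $A,B$ be the parts of $H$, with $\rho<|A|\le|B|$. Define $a$ by
\[
e(H)=\rho|A|+a|B|-\rho a,\qquad\text{that is,}\qquad\sigma(H)=a|B|-\rho(a+|B|).
\]
Then $\rho<a\le|A|$. Let $K$ be complete bipartite, with sides of sizes $\floor{a-\gamma k}$ and $\floor{|B|-\gamma k}$ corresponding to $A$ and $B$. Its surplus is as required. Both sides have more than $t$ vertices, which gives the paths in (ii).

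Suppose first that $S\cap T_2$ lies on the side corresponding to $A$, so $|S\cap T_2|\le a-\gamma k$. The second part of Lemma~\ref{lem:greedy}, with $x=\floor\rho$ and $y=\ceil a-1$, gives a subgraph with degrees greater than $\rho$ in $A$ and at least $a$ in $B$. In it we embed $S$ greedily, avoiding $Z'$.

Now suppose that $S\cap T_2$ lies on the side corresponding to $B$, so $|S\cap T_2|\le|B|-\gamma k$. Take the largest possible number $j$ of steps. Let $y$ and $x$ exceed the numbers of $T_1$-vertices and $T_2$-vertices of $S^j$ by $\ceil{2\sqrt k}$. Then $y\le\rho$ and $x+y\le2\rho$, so
\[
x|A|+y|B|=(x+y)|A|+y(|B|-|A|)\le\rho|H|<e(H).
\]
By Lemma~\ref{lem:greedy} we can embed $S^j$ in $H-Z'$ with its $T_2$-vertices in $B$.

We find the $j$ paths one at a time. At every stage at least $\gamma k/2$ vertices of $B\setminus Z'$ are unused, and each has at least $\rho-t-|Z'|\ge\eps k/2$ unused neighbours outside $Z'$. So the Erd\H{o}s--Gallai theorem gives another path on $b$ vertices. Claim~\ref{cl:splice} completes the proof.
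\end{proof}

\subsection{The upper bound}
Take $C$ from Proposition~\ref{prop:sparse} and put $M_1=\ceil{6(C^2+5)/\eps}$. Let $M$ be large in terms of these constants, and put $\rho=\max\{t,\beta_M(T)\}+\eps k$. By Lemma~\ref{lem:star}, \eqref{eq:rho} holds. Suppose that $G$ is a connected $T$-free graph with $n\ge M^2k$ vertices and more than $(\rho+\eps k)n$ edges. Theorem~\ref{thm:ES} gives $e(G)\le kn/2$, so $\rho\le k/2$. We will find a $T$-free $M$-scheme of positive surplus, contradicting $\rho>\beta_M(T)$.

Call a vertex \emph{low} if its degree in $G$ is less than $\eps k/10$, and let $n_0$ be the number of low vertices. Delete them. Then repeatedly delete from the current graph either a vertex of degree less than $\rho$, or a set $X$ of at most $Ck$ vertices with fewer than $\alpha\vol(X)$ edges leaving it. By Proposition~\ref{prop:sparse}, the graph left at the end has surplus at most zero. Counting edges gives
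\[
e(G)\le\eps kn/10+\rho(n-n_0)+\alpha kn+\sum_X\sigma(G[X]).
\]
At most $2n/k$ of the sets $X$ have positive surplus. Apply Proposition~\ref{prop:dense} to them. We obtain at most $2n/k$ disjoint sets $X_i$, with blocks $K_i$, such that
\begin{equation}\label{eq:total}
\sum_i\sigma(K_i)-\rho n_0\ge0.7\eps kn .
\end{equation}
Choose a \emph{terminal} $z_i\in X_i$ for each $i$. No terminal is low.

\begin{claim}
Some tree in $G$ with at most $n_0+O(n/(\eps k))$ edges contains all terminals.
\end{claim}
\begin{poc}
Let $D$ be a maximal set of non-low vertices with pairwise disjoint neighbourhoods. Then $|D|\le10n/(\eps k)$, and every non-low vertex is within distance two of $D$. Partition the vertices within distance two of $D$ into connected cells of radius at most two around the vertices of $D$.

Contract the cells, and take a minimal tree containing all of them. It has fewer than $n_0+|D|$ edges. Its leaves are cells, so the degrees of the cells sum to at most $2|D|$. To undo the contraction we need at most two more edges for each edge end at a cell, and for each terminal.
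\end{poc}

Working upwards from the leaves, split this tree into edge-disjoint subtrees and distribute the terminals among subtrees containing them. We can do this so that each subtree receives at most $2M_1$ terminals, and all but one receive at least $M_1$. There are at most $3n/(kM_1)$ subtrees. By~\eqref{eq:total} and averaging, there are a set $I$ of at most $2M_1$ indices and a tree $R_0\subseteq G$ containing $\{z_i:i\in I\}$ with
\begin{equation}\label{eq:group}
\sum_{i\in I}\sigma(K_i)-\rho\,e(R_0)\ge\frac{\eps kn/2}{3n/(kM_1)}\ge(C^2+5)k^2 .
\end{equation}
Since $\sigma(K_i)\le C^2k^2/2$, we have $|I|\ge2$ and $e(R_0)\le4M_1C^2k$.

Among all trees in $G$ containing these terminals, take $R_0$ with the fewest edges. Its leaves are terminals, and it is a union of at most $4M_1$ shortest paths of $G$. Each of these paths meets each $X_i$ in at most $L+2$ vertices, so $|V(R_0)\cap X_i|\le\sqrt k$.

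Form $\Gamma^+$ from $R_0$ by attaching, for each $i\in I$, a new copy of $K_i^+$ with $z^*$ identified with $z_i$. The root of $K_i$ is chosen by Proposition~\ref{prop:dense}(iii). Then $\Gamma^+$ is $T$-free. Indeed, given a copy of $T$, we could keep its part in $R_0$ and move its part in each $K_i^+$ into $X_i$, avoiding $V(R_0)\setminus\{z_i\}$. This would give a copy of $T$ in $G$.

Finally, replace one block and its leg by a tail. The resulting $M$-scheme $\Gamma$ is still $T$-free. A copy of $T$ could meet the tail only in the last at most $p$ vertices of a pendant path, and by Proposition~\ref{prop:dense}(ii) these would fit into the removed leg and block. The removed block, the tail and the legs cost less than $(C^2+5)k^2$ in surplus. So $\sigma(\Gamma)>0$ by~\eqref{eq:group}, which is the desired contradiction. \qed

\section{Proofs of Theorems~\ref{thm:formula} and~\ref{thm:tripod}}\label{sec:formula}
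Both proofs start by eliminating bipartite blocks.

\begin{lemma}\label{lem:cliques}
Let $\rho\ge\max\{t+1,k/4\}$, and suppose that $T-P$ has at most $2\rho-1$ vertices in $T_2$. If $\beta_M(T)>\rho$, then some $M$-scheme with no simple copy of $T$ has density greater than $\rho$ and the following properties. Its blocks are cliques, of orders $a_1,\dots,a_m$ with $2\rho<a_i<k-p$, and the roots of any two blocks $i\ne j$ are at distance greater than $\lambda(a_i)$.
\end{lemma}
\begin{proof}
Take an optimal scheme and prune the blocks of density at most $\rho$. The density stays above $\rho$. A bipartite block of density greater than $\rho$ has sides larger than $\rho$ and $2\rho$. It therefore contains $T-P$ and one more vertex of $P$, and we can route the rest of $P$ through the root into the frame. This is a copy of type (A). So all blocks are cliques, with $a_i>2\rho\ge k/2$, and $a_i<k-p$ for the same reason.

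Suppose that roots $i$ and $j$ are within distance $\lambda(a_i)$. Take an inner path attaining $\lambda(a_i)$. Its larger side fits in block $i$ and its smaller side in block $j$. As $a_i+a_j\ge k$, the two blocks also have room for the part of the path not needed to join the roots. This is a copy of type (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The lower bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:star}. For the upper bound, put $\kappa=\kappa(T)$ and $\rho=\max\{t,\kappa\}+\eps k$, and suppose that $\beta_M(T)>\rho$.

Taking $a=k-p$ in the definition of $\kappa$ gives $2\kappa\ge k-p-\lambda(k-p)/2$. Together with~\eqref{eq:t}, this implies $\rho\ge k/4$. The tree $T-P$ contains a path of length $\lambda(k-p)$, so it has at most $2\kappa$ vertices in $T_2$. Let $\Gamma$ be given by Lemma~\ref{lem:cliques}, with frame $R$.

The frame and the roots span a tree. A closed walk around this tree visits the roots in a cyclic order and uses each edge twice. Hence $2(|R|+m)\ge\sum_i\lambda(a_i)$. For $m=1$ this holds because of the tail. Therefore
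\[
e(\Gamma)\le\sum_i\frac{a_i^2}{2}+|\Gamma|\le\kappa\sum_i\Big(a_i+\frac{\lambda(a_i)}2\Big)+|\Gamma|\le\kappa(|\Gamma|+m)+|\Gamma|<\rho|\Gamma| ,
\]
a contradiction. Theorem~\ref{thm:main} completes the proof.
\end{proof}

The lower bound in~\eqref{eq:cor} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:star}. For the upper bound, note that $\kappa\le(k-p)/2$. Also $\lambda(a)=\lambda$ for $a\ge k-\lambda$, so $\kappa\le\max\{(k-\lambda)/2,\,k^2/(2k+\lambda)\}\le k/2-\lambda/6$.

\begin{proof}[Proof of Theorem~\ref{thm:tripod}]
Put $\rho_0=k^2/(2k+4\mu/3)$, so $\rho_0\ge k/2-\mu/3$. Here $p=1$, $t=3\mu/2+O(1)<\rho_0$, and $\lambda(a)=\mu$ for $a\ge0.9k$.

For the lower bound take a complete binary tree of depth $J$, with its leaves at level $0$. Replace each edge between levels $j$ and $j+1$ by a path of length $\ceil{2^{-j-1}\mu+2\sqrt k}$. Make each leaf the root of a block $K_{k-2}$, and attach a tail at the top.

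There is no copy of type (A). Any two roots are at distance greater than $\mu$, which excludes type (B). From a vertex at level $j$, every root not below it is at distance greater than $2^{-j-1}\mu+(1-2^{-j-1})\mu=\mu$, which excludes type (C). The number of frame vertices per block is at most
\[
\sum_{j\ge0}2^{-j}\cdot2^{-j-1}\mu+O(\sqrt k+2^{-J}k)=\frac{2\mu}3+O(\sqrt k+2^{-J}k).
\]
Taking $J$ and then $M$ large gives $\beta_M\ge\rho_0-\eps k$.

For the upper bound, suppose that $\beta_M>\rho=\rho_0+\eps k$. Since $|T_2|=k-3\mu/2+O(1)$, Lemma~\ref{lem:cliques} applies. In the resulting scheme $\Gamma$, any two roots are at distance greater than $\mu$. No frame vertex has roots within distance $\mu$ in three different directions, since that would give a copy of type (C).

View the tree spanned by the frame and the roots as a metric tree with edges of length $1/\mu$, hanging from the leaf of the tail. Make it binary by inserting edges of length zero. For a point $x$, let $h$ and $u$ be the distances from $x$ to the nearest root below $x$ and the nearest root not below $x$, each truncated at $1$. Let $E$ be the total length below $x$, minus $2/3$ times the number of roots below $x$. We claim that
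\[
E\ge(2h-u-1)/3 .
\]
At a root, $h=0$, $u=1$ and equality holds. Moving up a distance $y$ increases $E$ by $y$, and increases the right side by at most $y$.

Suppose that two branches with values $(h_1,u_1)$ and $(h_2,u_2)$ merge, where $h_1\le h_2$. Then $h=h_1$, $u_1=\min\{h_2,u\}$ and $u_2=\min\{h_1,u\}$. The condition on three directions says that $u=1$ or $h_2=1$. In either case $u_1+u_2\le2h_2+u-1$, and adding the inequalities for the two branches proves the claim.

So $E\ge-2/3$ at the lower end of the tail, and $E\ge0$ at its upper end. Thus $|R|+m\ge2\mu m/3$. Since $a_i^2/2\le\rho_0(a_i+2\mu/3)$ for $a_i\le k$, we get $e(\Gamma)\le\rho_0(|\Gamma|+m)+|\Gamma|<\rho|\Gamma|$, a contradiction. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
For fixed $M$ there are only polynomially many $M$-schemes up to isomorphism, and (A)--(C) can be tested in polynomial time. So for each fixed $\eps$, Theorem~\ref{thm:main} gives a polynomial-time algorithm that approximates $\ex_c(n,T)/n$ within $\eps k$ for large $k$ and $n/k$.

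We do not have a closed formula for $\beta_M(T)$ for all trees with junctions. Theorem~\ref{thm:tripod} shows that such a formula would have to account for frames with many levels. Parity can also enter, because in a bipartite scheme the position of a junction fixes the side of a block on which each colour class lands. It would be interesting to solve this optimization problem in general.

Our error term $o(k)n$ comes from the regularity lemma, among other steps, and says nothing about small trees. We would like to know whether it can be reduced to $O(n)$ in Theorem~\ref{thm:formula}. Another natural question is whether an analogue of Theorem~\ref{thm:main} holds for $r$-connected host graphs with $r$ fixed.

\end{document}
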